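\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\newtheorem{ttt}{Theorem}[section]
\newtheorem{lem}[ttt]{Lemma}
\newtheorem{prop}[ttt]{Proposition}
\theoremstyle{definition}
\newtheorem{tab}{Table}
\theoremstyle{remark}
\newtheorem{rem}[ttt]{Remark}

\begin{document}

\begin{center}
{\bf\Large A short proof of the adjacency criterion\\[1mm]
for the prime graph of a finite simple group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

{\small{\bfseries Abstract:} We reprove the theorem of Vasil'ev and Vdovin
that decides whether a finite nonabelian simple group has an element of order
$rs$, for distinct primes $r$ and $s$. For groups of Lie type, a uniform
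argument reduces the question, for all primes including the characteristic, to
characteristic polynomials of Weyl group elements. One lemma on root systems
then reduces the types $F_4$, $E_6$, $E_7$, $E_8$ to the classical ones. No
classification of centralizers of semisimple elements, and no list of maximal
tori of exceptional groups, is used.\vspace{2mm}

{\bfseries Keywords:} finite simple group, group of Lie type, prime graph,
maximal torus, Weyl group}
\vspace{5mm}

For a finite group $G$, write $\pi(G)$ for the set of primes dividing $|G|$.
Two distinct primes $r,s\in\pi(G)$ are {\em adjacent} when some element of $G$
has order $rs$. This relation defines the {\em prime graph}, or {\em
Gruenberg--Kegel graph}, $GK(G)$.

Vasil'ev and Vdovin \cite{VV} found an arithmetic criterion of adjacency for
all finite nonabelian simple groups, and made corrections to it in \cite{VV2}.
These two papers remain the standard source; see, for example, \cite{GKY}. For
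groups of Lie type their proof treats separately two odd primes, the
characteristic, and the prime $2$. It inspects the orders of all maximal tori,
which for exceptional groups come from Carter's classification \cite{Ca} of
conjugacy classes in Weyl groups. It also uses the descriptions of centralizers
of semisimple elements by Carter \cite{Ca2} and Deriziotis \cite{Der}. The
criterion can alternatively be read off from the later, much more detailed,
descriptions of all element orders (see \cite{But}).

Here two short arguments take the place of these classifications. The first, in
Section~\ref{tori}, shows that a prime is adjacent to the characteristic
exactly when it divides the orders of tori with two different order
polynomials. It also shows that such a prime is adjacent to every other prime
divisor of $q^2-1$, so the prime $2$ needs no separate study. The second, in
Section~\ref{exceptional}, places every element of an exceptional Weyl group,
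up to sign and with a few visible exceptions, in the Weyl group of a proper
subsystem. The resulting criterion is Theorem~\ref{main} together with
Propositions~\ref{alt} and~\ref{small}; its tables are collected in
Section~\ref{tables}. In Section~\ref{applications} we deduce the theorem of
\cite{VV} on groups in which $2$ is adjacent to all odd primes. The
independence numbers, which \cite{VV,VV2} compute from the criterion, are not
recomputed.

Several ingredients are borrowed. Theorem~\ref{uniform}(1) is the starting
point of \cite{VV}, and the count of cycle lengths in Section~\ref{classical}
is essentially the one made there. Orders of tori have often been used to show
that elements of suitable prime order are regular or lie in one class of tori;
see, for example, \cite{TZ,Mal}. Studying Weyl group elements through
reflection subgroups goes back to \cite{Ca}. Lemma~\ref{descent} is a form of a
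known characterization of quasi-Coxeter elements (see \cite{DLM}), and we
include its proof.

\section{Preliminaries}\label{prelim}

The graphs of the sporadic groups and of the Tits group are read from
\cite{Atlas}, as in \cite{VV}. Alternating groups are immediate.

\begin{prop}\label{alt}
In $GK(Alt_n)$, distinct odd primes $r,s$ are adjacent if and only if
$r+s\le n$, and an odd prime $r$ is adjacent to $2$ if and only if $r+4\le n$.
\end{prop}

\begin{proof}
A permutation of order $rs$ has a cycle of length $rs$, or cycles of lengths
$r$ and $s$. An even permutation of even order has at least two cycles of even
length. This gives the bounds. They are attained by the cycle types $(r,s)$ and
$(r,2,2)$.
\end{proof}

Every other nonabelian simple group has the form $G=L/Z$. Here
$L=\ov G_\sigma$ is the group of fixed points of a Steinberg endomorphism
$\sigma$ of a simply connected simple algebraic group $\ov G$ in characteristic
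$p$, and $Z=Z(L)$. Put $d=|Z|$, and let $W$ be the Weyl group.

If $T$ is a $\sigma$-stable maximal torus, then $\sigma$ acts on
$X(T)\otimes\mathbb R$ as $q\varphi_T$, where $\varphi_T$ is an isometry of
finite order. The number $q$ is the order of the base field, except that
$q=\sqrt Q$ for the Suzuki and Ree groups ${}^2B_2(Q)$, ${}^2G_2(Q)$,
${}^2F_4(Q)$. Let $\chi_T(t)$ be the characteristic polynomial of $\varphi_T$.
Write $\varphi$ for $\varphi_T$ when $T$ lies in a $\sigma$-stable Borel
subgroup, and put
$$\X=\{\det(t-g)\mid g\in W\varphi\}.$$
We use the following general facts. For (F1)--(F3) see
\cite[\S\S14, 24--26]{MT}.

\begin{itemize}
\item[(F1)] Every semisimple element of $L$ lies in a $\sigma$-stable maximal
torus. For every such torus $T$ we have $Z\le T_\sigma$ and
$|T_\sigma|=\chi_T(q)$.
\item[(F2)] The centralizer in $\ov G$ of a semisimple element is connected,
reductive and of maximal rank.
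\item[(F3)] A $\sigma$-stable connected reductive subgroup $C$ of maximal rank
has a $\sigma$-stable maximal torus $T$. The polynomials $\chi_{T'}$ of all its
$\sigma$-stable maximal tori $T'$ are the characteristic polynomials of the
elements of $(N_C(T)/T)\varphi_T$. For $C=\ov G$ they form $\X$. The order of
$C_\sigma$ is divisible by $p$ if and only if $C\ne T$.
\item[(F4)] Let $|L|=q^Nf(q)$ be the usual order formula, where $N$ is the
number of positive roots. The roots of the polynomial $f(t)$ are exactly the
eigenvalues of the elements of $W\varphi$ \cite[Theorems 3.4 and 6.2]{Spr}.
\item[(F5)] In a finite or affine Weyl group, the pointwise stabilizer of a set
is generated by the reflections it contains \cite[Ch.~V, \S3.3]{Bou}.
\item[(F6)] The maximal closed proper subsystems of $F_4$, $E_6$, $E_7$, $E_8$
have the following types \cite{BS}:
$$\begin{array}{ll}
F_4:& B_4,\ C_3+A_1,\ 2A_2;\\
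E_6:& D_5,\ A_5+A_1,\ 3A_2;\\
E_7:& E_6,\ A_7,\ D_6+A_1,\ A_5+A_2;\\
E_8:& A_8,\ D_8,\ 2A_4,\ E_6+A_2,\ E_7+A_1.
\end{array}$$
\end{itemize}

Signs are identified with $\pm1$. In $A^\eps_{n-1}(q)$, $D^\eps_n(q)$,
$E^\eps_6(q)$, the sign $\eps=-$ marks the twisted group. Put $u=-q$ for
${}^2A_{n-1}(q)$ and ${}^2E_6(q)$, and $u=q$ otherwise. Then $d$ equals
$(n,u-1)$ for $A^\eps_{n-1}$; $(2,q-1)$ for $B_n$, $C_n$, $E_7$;
$(4,q^n-\eps)$ for $D_n^\eps$; $(3,u-1)$ for $E_6^\eps$; and $1$ for the other
types. In particular, every prime divisor of $d$ divides $q^2-1$.

The $m$th cyclotomic polynomial is $\Phi_m$, and $n_r$ is the $r$-part of an
integer $n$. If $q$ is an integer and $r\ne p$ is a prime, $e(r)$ denotes the
multiplicative order of $u$ modulo $r$. Thus $e(r)\le2$ exactly when $r$
divides $q^2-1$. An odd prime $r\ne p$ divides $\Phi_m(u)$ if and only if
$m=e(r)r^j$ for some $j\ge0$.

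\section{Adjacency and maximal tori}\label{tori}

\begin{lem}\label{sl2}
Suppose that $G$ is not a Suzuki or Ree group, and let $s$ be a prime divisor
of $q^2-1$. If a $\sigma$-stable connected reductive subgroup $K$ of $\ov G$ is
not a torus, then $K_\sigma\setminus Z$ contains an $s$-element.
\end{lem}

\begin{proof}
Choose a $\sigma$-stable Borel subgroup of $K$ and a $\sigma$-stable maximal
torus in it. Then $\sigma$ permutes the highest roots of the simple components
of $K$. Take one orbit, of length $j$ say. The subgroups of type $A_1$ attached
to its roots commute with each other and are permuted cyclically by $\sigma$.
Hence $K_\sigma$ contains a copy of $SL_2(q^j)$ or $PSL_2(q^j)$. As $s$ divides
$|PSL_2(q^j)|$, this copy has a non-central $s$-element.
\end{proof}

\begin{ttt}\label{uniform}
Let $r$ and $s$ be distinct primes, both different from $p$.
\begin{itemize}
\item[\rm(1)] The primes $r$ and $s$ are adjacent if and only if $rs$ divides
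$\chi(q)/d$ for some $\chi\in\X$.
\item[\rm(2)] The primes $r$ and $p$ are adjacent if and only if $r$ divides
$\chi(q)/d$ for at least two $\chi\in\X$.
\item[\rm(3)] Suppose that $G$ is not a Suzuki or Ree group and that $s$
divides $q^2-1$. If $r$ is adjacent to $p$, then $r$ is adjacent to $s$. If
$\ov G$ is not of type $A_1$ or $A_2$, then $s$ is adjacent to $p$.
\end{itemize}
\end{ttt}

\begin{proof}
An element of order $rs$ lifts to a semisimple element of $L$, so it lies in
one of the groups $T_\sigma/Z$. These groups are abelian, and their orders are
the numbers $\chi(q)/d$. This proves (1).

Suppose that $r$ is adjacent to $p$. Lift an element of order $rp$ to $L$, and
let $x$ be the semisimple part of the lift. Then $xZ$ has order $r$, and the
connected group $C=C_{\ov G}(x)$ is not a torus, because it contains the
unipotent part. Let $T$ be a $\sigma$-stable maximal torus of $C$ and $w$ a
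reflection in $N_C(T)/T$. The isometries $\varphi_T$ and $w\varphi_T$ have
opposite determinants. By (F3), $C$ therefore has two $\sigma$-stable maximal
tori with different polynomials. Both contain $x$, since $x$ is central in $C$.
This proves the ``only if'' part of (2). Lemma~\ref{sl2} with $K=C$ gives the
first claim of (3).

For the second claim, take the highest root $\theta$ with respect to a
$\sigma$-stable Borel subgroup and torus. Outside the types $A_1$ and $A_2$,
the extended Dynkin diagram shows that some root is orthogonal to $\theta$. Let
$K$ be generated by the root subgroups $U_\alpha$ with $\alpha\perp\theta$. It
is $\sigma$-stable and semisimple. It centralizes $U_\theta$, because
$i\theta+j\alpha$ is longer than $\theta$ for all $i,j\ge1$. Since
$|(U_\theta)_\sigma|=q$, Lemma~\ref{sl2} shows that $s$ is adjacent to $p$.

It remains to prove the ``if'' part of (2). Let $r$ divide $\chi(q)/d$ for two
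polynomials $\chi$.

Assume first that $r\nmid d$, and suppose that $r$ is not adjacent to $p$.
Every nontrivial $r$-element of $L$ is non-central, so by (F2) and (F3) its
centralizer in $\ov G$ is a maximal torus. Take a Sylow $r$-subgroup $R$ of $L$
and $1\ne z\in Z(R)$. The torus $T=C_{\ov G}(z)$ contains $R$, so it is the
centralizer of every nontrivial element of $R$. If $T'$ is a $\sigma$-stable
maximal torus and $r$ divides $|T'_\sigma|$, then some $L$-conjugate of $T'$
meets $R$ nontrivially, and hence equals $T$. Thus $\chi_{T'}=\chi_T$, a
contradiction.

Now let $r\mid d$. By (3) we may assume that the type is $A_1$ or $A_2$. For
$A_1(q)$ the numbers $\chi(q)/d$ are $(q\pm1)/2$, which are coprime, so this
case does not arise. For $A_2^\eps(q)$ we have $r=d=3$, and the numbers are
$(u-1)^2/3$, $(u^2-1)/3$ and $(u^2+u+1)/3$. The last is prime to $3$, so $3$
divides the second, and $9\mid u-1$. If $\lambda$ has order $9$, then
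$\mathrm{diag}(\lambda,\lambda,\lambda^{-2})$ is a non-central $3$-element of
$SL_3^\eps(q)$ that commutes with a subgroup $SL_2(q)$.
\end{proof}

For ${}^2A_{n-1}(q)$ and ${}^2E_6(q)$ we have $W\varphi=-W$. From now on, in
these two cases, $\X$ denotes the set of characteristic polynomials of $W$
itself, and we evaluate them at $u=-q$. Up to sign, this gives the same numbers
in Theorem~\ref{uniform}.

\section{Classical types}\label{classical}

We say that an integer $k\ge3$ {\em occurs} if $\Phi_k$ divides a member of
$\X$, and that $k$ is {\em solitary} if $\Phi_k$ divides exactly one member.
Distinct integers $k,l\ge3$ are {\em linked} if $\Phi_k\Phi_l$ divides a member
of $\X$. Put
$$\eta(k)=k,\ \ \delta(k)=+\ \text{ for odd }k;\qquad
\eta(k)=k/2,\ \ \delta(k)=-\ \text{ for even }k.$$

\begin{prop}\label{classprop}
Let $k\ge3$.
\begin{itemize}
\item[\rm1.] In type $A_{n-1}$, $k$ occurs if and only if $k\le n$. It is
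solitary if and only if $k\in\{n-1,n\}$.
\item[\rm2.] In types $B_n$ and $C_n$, $k$ occurs if and only if
$\eta(k)\le n$. It is solitary if and only if $\eta(k)=n$.
\item[\rm3.] In type $D_n^\eps$ with $n\ge4$, $k$ occurs if and only if either
$\eta(k)<n$, or $\eta(k)=n$ and $\delta(k)=\eps$. It is solitary if and only if
it occurs and $\eta(k)\ge n-1$.
\end{itemize}
The polynomial belonging to a solitary $k$ is given in Table~{\rm\ref{tsol}}.
Two distinct occurring integers are linked if and only if they satisfy the
condition in Table~{\rm\ref{tlink}}.
\end{prop}

\begin{proof}
In types $B_n$, $C_n$, $D^\eps_n$ the elements of $W\varphi$ are signed
permutations. So $\X$ consists of the products $\prod(t^{n_i}-\delta_i)$ with
$\sum n_i=n$ and $\delta_i=\pm$, subject to $\prod\delta_i=\eps$ in type
$D_n^\eps$. Put $a=\eta(k)$. If $\zeta$ is a root of $\Phi_k$, then $a$ is the
least positive exponent with $\zeta^a=\pm1$, and $\zeta^a=\delta(k)$. Hence
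\begin{equation}\label{binom}
\Phi_k\mid t^m-\delta\quad\Longleftrightarrow\quad
a\mid m\ \text{ and }\ \delta=\delta(k)^{m/a}.
\end{equation}
This tells us which $k$ occur. It also shows that at most one member of $\X$ is
divisible by $\Phi_k$ if $a=n$, or if $a=n-1$ in type $D_n^\eps$. For smaller
$a$ we can complete $t^a-\delta(k)$ to a member of $\X$ in two ways. In types
$B_n$, $C_n$ multiply by $t^{n-a}\pm1$. In type $D_n^\eps$ multiply by
$t^{n-a}-\eps\delta(k)$ or by $(t^{n-a-1}-1)(t-\eps\delta(k))$. The two results
have opposite constant terms.

Now let $b=\eta(l)\ge a$, and suppose that $\Phi_k\Phi_l$ divides $\chi\in\X$.
By \eqref{binom} there are three possibilities.
\begin{itemize}
\item $\Phi_k$ and $\Phi_l$ divide different binomials of $\chi$. Then
$a+b\le n$, and equality forces $\chi=(t^a-\delta(k))(t^b-\delta(l))$.
\item They divide the same binomial, of degree at least $2b$. Then $a+b\le n$,
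and equality forces $a=b$ and $\chi=t^n-1$.
\item They divide the same binomial, of degree $b$. It is $t^b-\delta(l)$, and
the orders of its roots are the integers $l/j$ with $j$ odd. So $l/k$ is an odd
integer.
\end{itemize}
Thus the condition of Table~\ref{tlink} is necessary. Conversely, if it holds,
then one of $(t^a-\delta(k))(t^b-\delta(l))$, $t^n-1$, $t^b-\delta(l)$ is
divisible by $\Phi_k\Phi_l$ and either belongs to $\X$ or can be completed to a
member of $\X$ by one more binomial.

In type $A_{n-1}$ the set $\X$ consists of the polynomials
$\prod(t^{n_i}-1)/(t-1)$ with $\sum n_i=n$, and $\Phi_k\mid t^m-1$ if and only
if $k\mid m$. The same argument applies with $a=k$, $b=l$ and no signs. For
$k\le n-2$, two different polynomials come from the partitions $(k,n-k)$ and
$(k,n-k-1,1)$.
\end{proof}

\section{Exceptional types}\label{exceptional}

\begin{lem}\label{descent}
Let $\Sigma$ be an irreducible root system, and let $\chi$ be the
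characteristic polynomial of $w\in W(\Sigma)$. If $\chi(1)$ is not the
connection index of $\Sigma$, then $w$ lies in the Weyl group of a closed
proper subsystem of $\Sigma$.
\end{lem}

\begin{proof}
Let $\Lambda\le P$ be the coroot and coweight lattices, so that $|P:\Lambda|$
is the connection index. The group
$M=\{x\in\Lambda\otimes\mathbb R\mid x-wx\in\Lambda\}$ contains $P$. The
quotient $M/\Lambda$ is infinite if $\chi(1)=0$, and has order $\chi(1)$
otherwise. So we can choose $x\in M\setminus P$. The map $y\mapsto wy+(x-wx)$
belongs to the affine Weyl group and fixes $x$. By (F5) it is a product of
reflections in affine root hyperplanes through $x$. Taking linear parts, we see
that $w$ lies in the Weyl group of
$\{\alpha\in\Sigma\mid\alpha(x)\in\mathbb Z\}$. This subsystem is closed, and
it is proper because $x\notin P$.
\end{proof}

Let $m^*$ be the order of $-\zeta$, where $\zeta$ is a root of $\Phi_m$. Thus
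$m^*$ is $2m$ for odd $m$, is $m/2$ for $m\equiv2\pmod4$, and is $m$ for
$4\mid m$. Passing from $w$ to $-w$ replaces each factor $\Phi_m$ by
$\Phi_{m^*}$.

\begin{lem}\label{leftover}
Let $\chi$ be the characteristic polynomial of $w\in W$.
\begin{itemize}
\item[\rm1.] In type $E_6$, either $w$ lies in the Weyl group of a subsystem
from {\rm(F6)}, or $\chi$ is one of $\Phi_9$, $\Phi_3\Phi_{12}$,
$\Phi_3\Phi_6^2$.
\item[\rm2.] In types $F_4$, $E_7$, $E_8$, either one of $\pm w$ lies in the
Weyl group of a subsystem from {\rm(F6)}, or the type is $F_4$ and
$\chi=\Phi_{12}$, or the type is $E_8$ and $\chi$ is one of $\Phi_{12}^2$,
$\Phi_{15}$, $\Phi_{20}$, $\Phi_{24}$, $\Phi_{30}$.
\end{itemize}
\end{lem}

\begin{proof}
Recall that $\Phi_1(1)=0$, that $\Phi_m(1)=r$ if $m>1$ is a power of a prime
$r$, and that $\Phi_m(1)=1$ otherwise.

For $E_6$, Lemma~\ref{descent} leaves the case $\chi(1)=3$. By (F4), the
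factors $\Phi_m$ of $\chi$ have $m\in\{1,\dots,6,8,9,12\}$. So one factor is
$\Phi_3$ or $\Phi_9$, and the others are $\Phi_6$ or $\Phi_{12}$.

In the other three types $-1\in W$, so the lemma applies to both $w$ and $-w$.
For $E_7$ one of them has eigenvalue $1$, since the rank is odd. For $F_4$ and
$E_8$ the connection index is $1$. This leaves the case in which
$\Phi_m(1)=\Phi_{m^*}(1)=1$ for every factor $\Phi_m$ of $\chi$. With
$\deg\Phi_m\le8$, this means $m\in\{12,15,20,24,30\}$.
\end{proof}

\begin{prop}\label{excprop}
In types $G_2$, ${}^3D_4$, $F_4$, $E_6$, $E_7$, $E_8$, the solitary integers
and their polynomials are those of Table~{\rm\ref{tsol}}, and the linked pairs
are those of Table~{\rm\ref{tlink}}.
\end{prop}

\begin{proof}
The occurring integers are known from (F4). An occurring $k$ for which
$\deg\Phi_k$ equals the rank is obviously solitary. This settles $G_2$.

The polynomials of a sum of systems are the products of the polynomials of the
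summands, with an extra factor $t-1$ for each missing unit of rank. So a pair
is linked in a sum exactly when it is linked in one summand or its members
occur in different summands. Also, a summand $A_1$ makes every occurring
integer non-solitary. Proposition~\ref{classprop} now gives the following data.
\begin{center}\small
\begin{tabular}{|l|l|l|}\hline
Subsystem&Occurring integers&Linked pairs\\ \hline
$B_4$&$3,4,6,8$&none\\
$C_3+A_1$&$3,4,6$&none\\
$2A_2$, $3A_2$&$3$&none\\
$D_5$&$3,4,5,6,8$&$\{4,6\}$\\
$A_5+A_1$&$3,4,5,6$&$\{3,6\}$\\
$A_7$&$3,\dots,8$&$\{3,4\},\{3,5\},\{3,6\},\{4,8\}$\\
$D_6+A_1$&$3,4,5,6,8,10$&$\{3,4\},\{3,6\},\{4,6\},\{4,8\}$\\
$A_5+A_2$&$3,4,5,6$&$\{3,4\},\{3,5\},\{3,6\}$\\
$2A_4$&$3,4,5$&$\{3,4\},\{3,5\},\{4,5\}$\\
$A_8$&$3,\dots,9$&$\{3,4\},\{3,5\},\{3,6\},\{3,9\},\{4,5\},\{4,8\}$\\
$D_8$&$3,\dots,8,10,12,14$&$\{3,4\},\{3,5\},\{3,6\},\{3,8\},\{4,5\},\{4,6\},$\\
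&&$\{4,8\},\{4,10\},\{4,12\},\{6,8\},\{6,10\}$\\ \hline
\end{tabular}
\end{center}
We combine them by Lemma~\ref{leftover}. In types $F_4$, $E_7$, $E_8$, the
linked pairs are those of the subsystems together with their images under $*$.

$F_4$. There are no linked pairs. The integers $3,4,6$ are non-solitary by
$C_3+A_1$. The other occurring integers, $8$ and $12$, have polynomials of
degree $4$.

${}^3D_4$. Here $W\varphi\subseteq\mathrm{Aut}(D_4)=W(F_4)$, so there are no
linked pairs. The occurring integers are $3,6,12$. Both $\varphi$ and its
product with the reflection in a $\varphi$-fixed root have the factor $\Phi_3$.
So $3$ is not solitary, and neither is $6$, since $-1\in W$.

$E_6$. The integers $9$ and $12$ occur, but in none of the subsystems. Hence
they are solitary, with polynomials $\Phi_9$ and $\Phi_3\Phi_{12}$. The linked
pairs are therefore $\{3,6\}$, $\{4,6\}$, $\{3,12\}$. The integer $8$ occurs
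only in $D_5$, where it is solitary, and its polynomial is $(t^4+1)(t^2-1)$.
The integers $3,4,5,6$ are non-solitary by $A_5+A_1$.

$E_7$. The pairs of $E_6$, $A_7$, $D_6+A_1$, $A_5+A_2$ and their images under
$*$ form the list in Table~\ref{tlink}. In these subsystems $14$ and $18$ do
not occur, $7$ occurs only through $t^7-1$, and $9$ only through $(t-1)\Phi_9$.
So $7,9,14,18$ are solitary. The integers $3,4,5,6,8,10$ are non-solitary by
$D_6+A_1$. The integer $12$ is non-solitary because of $(t-1)\Phi_3\Phi_{12}$
and $(t+1)\Phi_6\Phi_{12}$.

$E_8$. The subsystem $E_7+A_1$ contributes the pairs of $E_7$. The subsystem
$E_6+A_2$ contributes $\{4,6\}$ and the pairs $\{3,l\}$ with
$l=4,5,6,8,9,12$. Adding the pairs of $2A_4$, $A_8$, $D_8$ and all images under
$*$, we obtain the list in Table~\ref{tlink}. The integers $15,20,24,30$ have
polynomials of degree $8$. Every other occurring integer occurs in $E_7+A_1$,
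and so is non-solitary.
\end{proof}

\section{The adjacency criterion}\label{criterion}

Call a prime $r\in\pi(G)\setminus\{p\}$ {\em solitary} if $e(r)$ is listed for
$G$ in Table~\ref{tsol}. In that case put $c(r)=|\chi(u)|/d$, where $\chi$ is
the polynomial listed with $e(r)$.

\begin{ttt}\label{main}
Let $G$ be a simple group of Lie type other than $A_1(q)$, $A_2^\eps(q)$ and
the Suzuki and Ree groups. Let $r,s\in\pi(G)$ be distinct.
\begin{itemize}
\item[\rm1.] If $r$ is solitary, then $r$ and $s$ are adjacent if and only if
$s$ divides $c(r)$.
\item[\rm2.] If neither prime is solitary and one of them divides $q(q^2-1)$,
then they are adjacent.
\item[\rm3.] If neither prime is solitary and neither divides $q(q^2-1)$, then
they are adjacent if and only if $e(r)=e(s)$ or the pair $e(r),e(s)$ satisfies
the condition in Table~{\rm\ref{tlink}}.
\end{itemize}
\end{ttt}

\begin{proof}
Let $r\in\pi(G)$ be prime to $q(q^2-1)$, and put $k=e(r)\ge3$. Then $r\ge5$ and
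$r\nmid d$. We claim that, for $\chi\in\X$,
\begin{equation}\label{transfer}
r\mid\chi(u)\quad\Longleftrightarrow\quad\Phi_k\mid\chi,
\end{equation}
with the single exception $G=E_8(q)$, $r=5$, $k=4$, $\chi=\Phi_{20}$. For
classical groups this holds because $r\mid u^m-\delta$ if and only if
$\Phi_k\mid t^m-\delta$. For exceptional groups, suppose that $r\mid\Phi_m(u)$
for a factor $\Phi_m$ of $\chi$ with $m\ne k$. Then $m=kr^j$ with $j\ge1$, and
$8\ge\deg\Phi_m\ge2(r-1)$. This forces the stated exception. In particular,
$k$ occurs, since $r$ divides the order of some torus.

We now apply Propositions~\ref{classprop} and~\ref{excprop}. If $r$ is
solitary, then by \eqref{transfer} it divides $\chi(u)/d$ for just one $\chi$,
and this number is $\pm c(r)$. As $p\nmid c(r)$, statement 1 follows from
Theorem~\ref{uniform}(1),(2).

If $r$ is not solitary, it divides $\chi(u)/d$ for two polynomials, so it is
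adjacent to $p$. By Theorem~\ref{uniform}(3), the prime divisors of $q^2-1$ are
also adjacent to $p$. Thus $p$ is adjacent to all other non-solitary primes,
and Theorem~\ref{uniform}(3) gives statement~2.

Statement 3 follows from \eqref{transfer} and Theorem~\ref{uniform}(1). The
exception has no effect here, because every prime divisor of $\Phi_{20}(q)$
other than $5$ is solitary.
\end{proof}

For the remaining groups the whole set $\X$ is small.

\begin{prop}\label{small}
Let $G$ be $A_1(q)$, $A_2^\eps(q)$, or a Suzuki or Ree group. Two distinct
primes $r,s\ne p$ are adjacent if and only if $rs$ divides a number in the
middle column of Table~{\rm\ref{tsmall}}. The primes adjacent to $p$ are the
prime divisors of the number in the last column.
\end{prop}

\begin{proof}
By Theorem~\ref{uniform}, it suffices to check that the middle column lists the
numbers $\chi(u)/d$, and that the last column gives the primes dividing two of
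them. For $A_1$ and $A_2^\eps$ the middle column comes from the partitions of
$2$ and $3$.

For the Suzuki and Ree groups, every element of $W\varphi$ interchanges the
lines of long roots with the lines of short roots. In types $B_2$ and $G_2$ the
coset $W\varphi$ consists of reflections and of the rotations through odd
multiples of $\pi/4$ and $\pi/6$, respectively. Put
$$A=t^2-1,\qquad B=t^2+1,\qquad C_\pm=t^2\pm\sqrt2\,t+1.$$
Then $\X=\{A,C_\pm\}$ for ${}^2B_2$, and $\X=\{A,B,t^2\pm\sqrt3\,t+1\}$ for
${}^2G_2$.

For ${}^2F_4$ we have $f(t)=(t^2-1)(t^6+1)(t^8-1)(t^{12}+1)$. In a basis of
roots, each element of $W\varphi$ is $\sqrt2$ times a rational matrix. So
$\chi\in\mathbb Q(\sqrt2)[t]$, and the Galois conjugate of $\chi(t)$ is
$\chi(-t)$. In particular, the roots $1$ and $-1$ of $\chi$ have equal
multiplicity. By (F4), $\X$ consists of the three irreducible quartic factors
$$t^4-t^2+1,\qquad t^4+t^2+1\pm\sqrt2\,(t^3+t)$$
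of $f$, together with some products of two of $A,B,C_\pm$.

The two middle simple roots span a $\varphi$-stable subsystem $B_2$, and the
two end ones span a $\varphi$-stable subsystem $A_1+\widetilde A_1$. In each
case the orthogonal roots form a second subsystem of the same type. On the
plane of a $B_2$ the corresponding coset gives $A$ and $C_\pm$. On the plane of
an $A_1+\widetilde A_1$ it gives $A$ and $B$. Hence all the products belong to
$\X$, except possibly $BC_\pm$.

Suppose that $g\in W\varphi$ has polynomial $BC_\pm$. Then $g^4\in W$ acts as
$1$ on the plane $U=\ker B(g)$ and as $-1$ on $U^\perp$. By (F5), $U^\perp$ is
spanned by roots. These form a $B_2$, since $g$ rotates $U^\perp$ through an
odd multiple of $\pi/4$. This subsystem is parabolic, hence conjugate to the
one above, so the roots in $U$ also form a $B_2$. But $g$ rotates $U$ through a
right angle, and so preserves its lines of long roots, a contradiction.
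Substituting $t=\sqrt Q$ now gives the middle column.

We turn to the last column. For $A_1$ the two numbers are coprime. For
$A_2^\eps$ the third number is prime to the first two, whose common prime
divisors are those of $(u-1)/d$. For ${}^2B_2$ and ${}^2G_2$, the two numbers
containing a square root are odd, prime to $p$, and differ by $2\sqrt{pQ}$, so
they are coprime. Their product is $Q^2+1$ or $Q^2-Q+1$, respectively, which is
prime to the remaining numbers. For ${}^2G_2$ we also have $(Q-1,Q+1)=2$.

For ${}^2F_4$, each of $A,B,C_\pm$ divides two members of $\X$, and the product
of their values is $Q^4-1$. A prime not dividing $Q^4-1$ can divide only the
values of the three quartic factors. One of these values divides $Q^6-1$. The
other two divide $Q^6+1$ and differ by $2(Q+1)\sqrt{2Q}$. So such a prime
divides at most one of them.
\end{proof}

\begin{rem}\label{compare}
In \cite{VV} unitary groups are described by a function $\nu(e(r,q))$, which
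for odd $r$ is our $e(r)$. The conditions of \cite[\S4]{VV} are obtained by
writing out $s\nmid c(r)$. For instance, let $G=A^\eps_{n-1}(q)$ and let $s$ be
a prime divisor of $u-1$. The $s$-part of $(u^m-1)/(u-1)$ is $m_s$, unless
$s=2$, $m$ is even and $u\equiv3\pmod4$, when it is at least $4$. So for
$e(r)=n-1$ we have $s\nmid c(r)$ if and only if $(u-1)_s\le n_s$. For $e(r)=n$
we have $s\nmid c(r)$ if and only if $n_s\le(u-1)_s$ and these two numbers are
not both $2$.

For ${}^2F_4(Q)$, Table~\ref{tsmall} joins $2$ to the prime divisors of
$Q^2+1$, and joins the prime divisors of $Q-1$ to those of $(Q+1)(Q^2+1)$. The
wording of Propositions 2.6(3) and 3.3(3) in the arXiv version of \cite{VV}
omits these edges and should be amended accordingly.
\end{rem}

\section{Applications}\label{applications}

The following is \cite[Theorem 7.1]{VV}. It is the form in which the criterion
enters the recognition of simple groups by their element orders.

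\begin{ttt}
Let $G$ be a finite nonabelian simple group in which $2$ is adjacent to every
odd prime of $\pi(G)$. Then $G\simeq Alt_n$, and there is no prime $s$ with
$n-3\le s\le n$.
\end{ttt}

\begin{proof}
Alternating groups are covered by Proposition~\ref{alt}, and the sporadic and
Tits groups by \cite{Atlas}. For $G$ of Lie type we find an odd prime that is
not adjacent to $2$.

For the groups of Proposition~\ref{small}, take $p$ in $A_1(q)$ with $q$ odd,
and any odd prime in $A_1(2^m)$ and ${}^2B_2(Q)$. In $A_2^\eps(q)$,
${}^2G_2(Q)$ and ${}^2F_4(Q)$, take a prime divisor of $(u^2+u+1)/d$,
$Q^2-Q+1$ and $Q^4-Q^2+1$, respectively. The first of these numbers exceeds $1$
because ${}^2A_2(2)$ is not simple.

Now let $G$ be as in Theorem~\ref{main}. By Zsigmondy's theorem \cite{Zs}, for
each $k\ge3$ there is a prime $r$ with $e(r)=k$, unless $(u,k)$ is $(2,6)$ or
$(-2,3)$. Every $G$ has a solitary integer that avoids these exceptions. This
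finishes the case $p=2$. For odd $p$ we choose a solitary $k$ for which $c(r)$
is odd.

For $A_{n-1}^\eps$, take $k=n$ if $n_2<(u-1)_2$, and $k=n-1$ otherwise; see
Remark~\ref{compare}.

For $B_n$ and $C_n$, take $\eta(k)=n$ and $\delta(k)\equiv-q^n\pmod4$. Such a
$k$ exists, since this sign is $+$ only for odd $n$.

For $D_n^\eps$ with $8\nmid q^n-\eps$, either $n$ is odd or $\eps=-$, and we
take $\eta(k)=n$, $\delta(k)=\eps$. If $8\mid q^n-\eps$, take $\eta(k)=n-1$ and
$\delta(k)\equiv-q^{n-1}\pmod4$. Then $d=4$, and both $q^{n-1}-\delta(k)$ and
$q-\eps\delta(k)$ are congruent to $2$ modulo $4$.

For $G_2$, ${}^3D_4$, $F_4$, $E_6^\eps$, $E_8$, take $k=3,12,12,9,30$,
respectively. For $E_7$, take $k=7$ if $q\equiv3\pmod4$, and $k=14$ otherwise.
\end{proof}

\section{Resulting tables}\label{tables}

The notation $u$, $d$, $e(r)$ is that of Section~\ref{prelim}, and $\eta$,
$\delta$ are defined in Section~\ref{classical}. Tables~\ref{tsol}
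and~\ref{tlink} concern occurring integers $k,l\ge3$.

\begin{tab}\label{tsol}{\bfseries Solitary integers and their polynomials}
\begin{center}\small
\begin{tabular}{|c|l|l|}\hline
Type&$k$&$\chi(t)$\\ \hline
$A^\eps_{n-1}$&$n$&$(t^n-1)/(t-1)$\\
&$n-1$&$t^{n-1}-1$\\ \hline
$B_n$, $C_n$&$\eta(k)=n$&$t^n-\delta(k)$\\ \hline
$D_n^\eps$&$\eta(k)=n$, $\delta(k)=\eps$&$t^n-\eps$\\
&$\eta(k)=n-1$&$(t^{n-1}-\delta(k))(t-\eps\delta(k))$\\ \hline
$G_2$&$3,6$&$\Phi_k$\\ \hline
${}^3D_4$&$12$&$\Phi_{12}$\\ \hline
$F_4$&$8,12$&$\Phi_k$\\ \hline
$E_6^\eps$&$8$&$(t^2-1)\Phi_8$\\
&$9$&$\Phi_9$\\
&$12$&$\Phi_3\Phi_{12}$\\ \hline
$E_7$&$7,9$&$(t-1)\Phi_k$\\
&$14,18$&$(t+1)\Phi_k$\\ \hline
$E_8$&$15,20,24,30$&$\Phi_k$\\ \hline
\end{tabular}
\end{center}
\end{tab}

\begin{tab}\label{tlink}{\bfseries Linked pairs $k\ne l$}
\begin{center}\small
\begin{tabular}{|c|c|l|}\hline
Type&Ordering&Condition\\ \hline
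$A^\eps_{n-1}$&$k<l$&$k+l\le n$, or $k\mid l$\\ \hline
$B_n$, $C_n$&$\eta(k)\le\eta(l)$&$\eta(k)+\eta(l)\le n$, or $l/k$ is an odd
integer\\ \hline
$D_n^\eps$&$\eta(k)\le\eta(l)$&$\eta(k)+\eta(l)<n$, or $l/k$ is an odd
integer,\\
&&or $\eta(k)+\eta(l)=n$ and $\delta(k)\delta(l)=\eps$,\\
&&or $\eta(k)=\eta(l)=n/2$ and $\eps=+$\\ \hline
$G_2$, ${}^3D_4$, $F_4$&&no pairs\\ \hline
$E_6^\eps$&&$\{3,6\},\{3,12\},\{4,6\}$\\ \hline
$E_7$&&the pairs of $E_6$, and $\{3,4\},\{3,5\},\{4,8\},\{6,10\},\{6,12\}$\\
\hline
$E_8$&&the pairs of $E_7$, and $\{3,8\},\{3,9\},\{4,5\},\{4,10\},$\\
&&$\{4,12\},\{6,8\},\{6,18\}$\\ \hline
\end{tabular}
\end{center}
\end{tab}

\begin{tab}\label{tsmall}{\bfseries The groups $A_1(q)$, $A_2^\eps(q)$ and the
Suzuki and Ree groups}
\begin{center}\small
\begin{tabular}{|c|l|c|}\hline
$G$&Orders of maximal tori&Neighbours of $p$ divide\\ \hline
$A_1(q)$&$(q\pm1)/d$&$1$\\ \hline
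$A_2^\eps(q)$&$(u-1)^2/d$, \ $(u^2-1)/d$, \ $(u^2+u+1)/d$&$(u-1)/d$\\ \hline
${}^2B_2(Q)$&$Q-1$, \ $Q\pm\sqrt{2Q}+1$&$1$\\ \hline
${}^2G_2(Q)$&$Q\pm1$, \ $Q\pm\sqrt{3Q}+1$&$2$\\ \hline
${}^2F_4(Q)$&$(Q\pm1)^2$, \ $Q^2\pm1$, \ $(Q\pm\sqrt{2Q}+1)^2$,&$Q^4-1$\\
&$(Q-1)(Q\pm\sqrt{2Q}+1)$, \ $Q^2-Q+1$,&\\
&$Q^2+Q+1\pm(Q+1)\sqrt{2Q}$&\\ \hline
\end{tabular}
\end{center}
\end{tab}

\end{document}
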